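\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Positive and negative $\beta$-transformations]{The isomorphism criterion for positive and negative $\beta$-transformations: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kalle states that for $1<\beta<2$ the positive and negative $\beta$-transformations are measurably isomorphic exactly when $\beta$ is a multinacci number. We give a short proof, which rests on exhibiting two sets that are not nested. The proof also shows that the statement has to be corrected below the golden ratio. There the two maps are isomorphic exactly when $1=\beta^{-1}+\beta^{-3}+\cdots+\beta^{-(2n+1)}$ for some $n\ge1$.
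\end{abstract}

\maketitle

\section{Introduction}

An isomorphism between non-invertible measure preserving transformations has to match the preimages of almost every point. This makes their classification much more rigid than that of invertible maps (see \cite{AMT97} and \cite{HR02}). A natural test case is the pair formed by the $\beta$-transformation $T$ of R\'enyi and Parry (\cite{Ren57}, \cite{Par60}) and its negative counterpart $S$, studied by Ito and Sadahiro (\cite{IS09}) and by Liao and Steiner (\cite{LS12}). Throughout, $1<\beta<2$, and these maps are given on $[0,1]$ by
\[ Tx=\beta x-\lfloor\beta x\rfloor \quad\text{and}\quad Sx=1-Tx. \]
Each is equipped with its absolutely continuous invariant probability measure.

Define numbers $\beta_n,\gamma_n\in(1,2)$ by
\[ \frac1{\beta_n}+\frac1{\beta_n^2}+\cdots+\frac1{\beta_n^n}=1\quad(n\ge2),\qquad
\frac1{\gamma_n}+\frac1{\gamma_n^3}+\cdots+\frac1{\gamma_n^{2n+1}}=1\quad(n\ge1). \]
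The $\beta_n$ are the \emph{multinacci numbers}. They increase from the golden ratio $\beta_2$ towards $2$, and the $\gamma_n$ increase from $\gamma_1\approx1.4656$ towards $\beta_2$. The main result of Kalle's paper \cite{Kal14} says that $T$ and $S$ are isomorphic if and only if $\beta$ is a multinacci number. It is quoted in this form in \cite{DMV15} and \cite{HLS26}, and we know of no other proof. Her proof of non-isomorphism sorts the branches of $T^n$ and $S^n$ into types, counts the branches of each type, and compares the resulting numbers of preimages in six cases, after treating $\beta<\beta_3$ separately. We prove the following.
\begin{quote}
\emph{The maps $T$ and $S$ are measurably isomorphic if and only if $\beta$ is one of the numbers $\beta_n$ or one of the numbers $\gamma_n$.}
\end{quote}
This is Kalle's statement for every $\beta$ other than the $\gamma_n$. At the $\gamma_n$ her statement is false, which seems not to have been noticed. It does hold for all $1<\beta<2$ if isomorphisms are required to respect Lebesgue null sets, and we prove that version too (Corollary~\ref{c:lebesgue}).

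Our argument needs no counting. From a set $A$ one can form its image, or the set of points with two preimages in $A$. For $T$ both operations preserve the class of intervals $(0,t)$, so any two sets that they generate from the whole space are nested. For $S$ we write down two such sets that are not. The ideas of using preimages as an obstruction and a common Markov partition to build an isomorphism both come from \cite{Kal14}. It is also observed there that the number of $T^n$-preimages of $x$ decreases with $x$, and our invariant grew out of this observation.

Section~\ref{s:prelim} collects what we need about the invariant measures. Section~\ref{s:iso} constructs the isomorphisms (Theorem~\ref{t:iso}), and Section~\ref{s:noniso} rules out all other bases (Theorem~\ref{t:noniso}). The key step is Lemma~\ref{l:nested}.

\section{Basic properties of $T$ and $S$}\label{s:prelim}

Let $\lambda$ be Lebesgue measure. We use two classical facts without proof.
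\begin{itemize}
\item $T$ has an invariant probability measure $\mu$ equivalent to $\lambda$ (\cite{Ren57}).
\item $S$ has exactly one invariant probability measure $\nu\ll\lambda$, and its density $h$ has bounded variation (\cite{LasY73}, \cite{LY78}).
\end{itemize}
We call $T$ and $S$ \emph{(measurably) isomorphic} if there are Borel sets $X$ and $Y$ with $\mu(X)=\nu(Y)=1$, $TX\subseteq X$ and $SY\subseteq Y$, and a Borel bijection $\phi:X\to Y$ that carries $\mu$ to $\nu$ and satisfies $\phi\circ T=S\circ\phi$. Apart from this definition, relations between sets are understood up to $\lambda$-null sets.

The branches of $S$ are restrictions of the affine maps
\[ f(x)=1-\beta x \quad\text{and}\quad g(x)=2-\beta x, \]
with fixed points $x_s=\frac1{\beta+1}$ and $x_\ell=\frac2{\beta+1}$. For $A\subseteq[0,1]$, let $DA$ be the set of points that have two $S$-preimages in $A$. Then
\begin{equation}\label{q:ops}
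SA=(fA\cup gA)\cap(0,1)\quad\text{and}\quad DA=fA\cap gA.
\end{equation}
Put $s_1=2-\beta$ and $s_{j+1}=f(s_j)$, so that $s_1<\frac1\beta$ and
\begin{equation}\label{q:s}
s_j=x_s+(-\beta)^{j-1}\,\frac{1+\beta-\beta^2}{\beta+1}.
\end{equation}
Finally, let
\[ K=\{h>0\}\quad\text{and}\quad L=S(s_1,1)=(0,s_2)\cup(s_1,1). \]
The measure $\nu$ is equivalent to $\lambda|_K$, and invariance gives $SK\subseteq K$. Since $h$ is continuous outside a countable set, $K$ contains an interval. The next lemma is a small part of the description of $K$ in \cite{LS12}. We include a direct proof.

\begin{lemma}\label{l:support}
If $\beta^3>\beta+1$, then $K\supseteq L$. In particular $K=(0,1)$ for $\beta\ge\beta_2$. If $\beta<\beta_2$, then $K\subseteq L$.
\end{lemma}

\begin{proof}
Let $\beta^3>\beta+1$ and regard $[0,1]$ as the circle $\mathbb R/\mathbb Z$. An open arc that avoids $0$ is sent by $S$ onto an arc $\beta$ times as long, or onto the whole circle. We may assume that $K$ is not the whole circle. A longest open arc in $K$ must then contain $0$. Write it as $(-u,v)$ with $u,v>0$. Since $S(0,v)=(-\beta v,0)$ lies in $K$, we have $u\ge\beta v$. The arc $I=S(-u,0)=(s_1,s_1+\beta u)$ also lies in $K$. If it avoided $0$, then $SI\subseteq K$ would be an arc of length $\beta^2u>u+u/\beta\ge u+v$, which is impossible. So $K$ contains $(s_1,1)$ and hence its image $L$. For $\beta\ge\beta_2$ we have $s_2\ge s_1$ by (\ref{q:s}), so $L=(0,1)$.

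Now let $\beta<\beta_2$, so that $G=(s_2,s_1)$ contains $x_s$. A point $x\in G$ has the single preimage $f^{-1}(x)$, which is again in $G$. Hence $S^{-n}G$ has length $\beta^{-n}\lambda(G)$, and $\nu(G)=\nu(S^{-n}G)\to0$.
\end{proof}

\section{The isomorphic cases}\label{s:iso}

Let $F$ be $T$ or $S$, and let $J\subseteq\{0,\dots,N\}$. A \emph{tower of type $(N,J)$} for $F$ is a family of disjoint non-empty open intervals $E_0,\dots,E_N$ with two properties:
\begin{itemize}
\item $F$ maps $E_j$ affinely onto $E_{j+1}$ for $j<N$;
\item up to finitely many points, $E_N$ splits into open intervals, one for each $j\in J$, that $F$ maps affinely onto the respective $E_j$.
\end{itemize}
The following is the usual coding argument for Markov maps.

\begin{lemma}\label{l:tower}
If $T$ has a tower that fills $[0,1]$ and $S$ has a tower of the same type, then $T$ and $S$ are isomorphic, by a map that multiplies $\lambda$ by a constant.
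\end{lemma}

\begin{proof}
Call a sequence of indices allowed if each step is $j\to j+1$ with $j<N$, or $N\to j$ with $j\in J$. In either tower, the points whose itinerary begins with an allowed word $i_0\cdots i_n$ form an interval, a cylinder, of length $\beta^{i_n-n}\lambda(E_0)$. All but countably many points of the tower have an infinite itinerary, and it determines the point. Conversely, the cylinders of an infinite allowed sequence shrink to a point, which has this itinerary unless it is an endpoint of a cylinder. At most two sequences shrink to any one point, so all but countably many allowed sequences are itineraries.

Matching points with equal itineraries therefore gives a Borel bijection $\phi$ between co-countable forward invariant subsets of the two towers, with $\phi\circ T=S\circ\phi$. It multiplies the lengths of all cylinders, and hence $\lambda$, by the same constant. So $\mu\circ\phi^{-1}$ is $S$-invariant and absolutely continuous, and by uniqueness it is $\nu$.
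\end{proof}

\subsection{The multinacci numbers}\label{s:multi}
For any $\beta$, put $a_0=0$, $b_0=1$ and
\[ a_{j+1}=g(b_j),\qquad b_{j+1}=f(a_j),\qquad r_j=b_j-a_j. \]
Then $r_{j+1}=\beta r_j-1$, so $r_j=\beta^j-\beta^{j-1}-\cdots-1$ and $r_j-r_{j+1}=\beta^j(2-\beta)>0$. Let $m\ge1$ be the last index with $r_m>0$. Then $\beta r_m\le1$, with equality if and only if $\beta$ is a multinacci number. Also, $m\ge2$ if and only if $\beta>\beta_2$.

Since $b_1=b_0$, the recursion gives
\begin{equation}\label{q:alternate}
b_{j+1}=b_j \text{ for even } j \quad\text{and}\quad a_{j+1}=a_j \text{ for odd } j.
\end{equation}
So the intervals $R_j=(a_j,b_j)$, $0\le j\le m$, arise from $(0,1)$ by cutting off a piece alternately on the left and on the right. Their images under the two branches are
\begin{equation}\label{q:images}
fR_j=(b_{j+1}-\beta r_j,\,b_{j+1})\quad\text{and}\quad gR_j=(a_{j+1},\,a_{j+1}+\beta r_j).
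\end{equation}

Suppose now that $\beta r_m=1$, that is, $r_{m+1}=0$. For $T$, the intervals $(r_{j+1},r_j)$, $0\le j\le m$, fill $[0,1]$. Each is mapped onto the next, and the last one is $(0,\frac1\beta)$. So they form a tower of type $(m,\{0,\dots,m\})$.

For $S$ we take the pieces that were cut off: for $0\le j\le m$, let $E_j=(a_j,a_{j+1})$ if $j$ is even and $E_j=(b_{j+1},b_j)$ if $j$ is odd. They fill $[0,1]$, and $E_m=R_m$. For $j<m$ the recursion shows that $E_{j+1}$ is $fE_j$ or $gE_j$, so $S$ maps $E_j$ affinely onto $E_{j+1}$. The point $c=a_{m+1}=b_{m+1}$ is an endpoint of $E_m$, and by (\ref{q:images}) the two branches of $S$ map $E_m$ onto $(0,c)$ and $(c,1)$. So this tower also has type $(m,\{0,\dots,m\})$.

\subsection{The numbers $\gamma_n$}
Let $\beta<\beta_2$. By (\ref{q:s}) the points $s_j$ spiral away from $x_s$. If $k\ge1$ is the least integer with $s_{2k+1}\ge\frac1\beta$, then
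\begin{equation}\label{q:spiral}
0<s_{2k}<\cdots<s_2<s_1<s_3<\cdots<s_{2k-1}<\tfrac1\beta\le s_{2k+1}<1.
\end{equation}
Again by (\ref{q:s}), $s_{2n+1}=\frac1\beta$ is equivalent to $\beta^{2n+1}(1+\beta-\beta^2)=1$. Summing a geometric series shows that this means $\beta=\gamma_n$. Hence $s_{2k+1}=\frac1\beta$ if and only if $\beta$ is one of the $\gamma_n$, and in that case $n=k$.

Suppose that $\beta=\gamma_k$, so that $s_{2k+2}=0$ and $s_{2k+3}=1$. For $0\le j\le 2k$ let $E_j=f^j(s_1,s_3)$, the interval between $s_{j+1}$ and $s_{j+3}$. By (\ref{q:spiral}) these intervals are disjoint, and all but the last lie in $(0,\frac1\beta)$. The last one, $(\frac1\beta,1)$, is mapped affinely onto $(s_1,1)=E_0\cup E_2\cup\cdots\cup E_{2k}$. So $S$ has a tower of type $(2k,\{0,2,\dots,2k\})$.

For $T$, lay intervals $E'_j$ of length $\beta^{j-2k-2}$ end to end, starting at $0$, in the order
\[ E'_{2k},\,E'_{2k-2},\dots,E'_0,\quad E'_{2k-1},\,E'_{2k-3},\dots,E'_1. \]
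By the definition of $\gamma_k$, the even ones fill $(0,\frac1\beta)$ and the odd ones fill $(\frac1\beta,1)$. Comparing lengths, we see that the left branch of $T$ maps $E'_{2k}$ onto $(0,\frac1\beta)$ and $E'_{2k-2},\dots,E'_0$ onto $E'_{2k-1},\dots,E'_1$. The right branch maps $E'_{2k-1},\dots,E'_1$ onto $E'_{2k},\dots,E'_2$. This is a tower of the same type.

Lemma~\ref{l:tower} now applies to both families of bases, and we have proved the following.

\begin{theorem}\label{t:iso}
If $\beta=\beta_n$ for some $n\ge2$, or $\beta=\gamma_n$ for some $n\ge1$, then $T$ and $S$ are measurably isomorphic.
\end{theorem}

\section{The non-isomorphic cases}\label{s:noniso}

Call a set \emph{derived} if it is obtained from $K$ by finitely many applications of the operations $A\mapsto SA$ and $A\mapsto DA$. Call two sets \emph{nested} if one contains the other up to a $\lambda$-null set.

\begin{lemma}\label{l:nested}
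If $T$ and $S$ are isomorphic, then any two derived sets are nested.
\end{lemma}

\begin{proof}
Let $\phi:X\to Y$ be an isomorphism. After replacing $Y$ by $Y\cap\bigcap_{n\ge0}S^{-n}K$ and $X$ by the preimage of this set, we may assume that $Y$ is a subset of $K$. Then $X$ and $Y$ differ from $(0,1)$ and $K$ by $\lambda$-null sets. Let $D_TA$ be the set of points with two $T$-preimages in $A$. Since $\phi$ is a conjugating bijection, for $A\subseteq X$ we have the exact identities
\[ \phi(TA)=S\phi(A)\quad\text{and}\quad \phi(D_TA)=D\phi(A). \]
All four operations respect equality up to $\lambda$-null sets, because the branches are affine. Moreover,
\[ T(0,t)=(0,\min\{\beta t,1\})\quad\text{and}\quad D_T(0,t)=(0,\max\{\beta t-1,0\}). \]
As $\phi$ and $\phi^{-1}$ preserve $\lambda$-null subsets of $X$ and $Y$, every derived set is of the form $\phi(X\cap(0,t))$. Any two such sets are nested.
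\end{proof}

It remains to find two derived sets that are not nested.

\subsection{Below the golden ratio}\label{s:below}
Let $\beta<\beta_2$ be different from all $\gamma_n$, so that $s_{2k+1}>\frac1\beta$ in (\ref{q:spiral}). For $s_1\le t<\frac1\beta$ we get from (\ref{q:ops}) that
\begin{equation}\label{q:DS}
S(t,1)=(0,f(t))\cup(s_1,1)\quad\text{and}\quad DS(t,1)=(f^2(t),1).
\end{equation}
In particular $DL=(s_3,1)$.

If $\beta^3>\beta+1$, then $K=L$ by Lemma~\ref{l:support}. By (\ref{q:DS}) the intervals $(s_3,1)$, $(s_5,1),\dots,(s_{2k+1},1)$ are all derived. The last of them and its image are
\[ B=(s_{2k+1},1)\quad\text{and}\quad SB=(s_1,g(s_{2k+1})). \]
They are not nested, because $s_1<s_{2k+1}$ and $g(s_{2k+1})<1$.

If $\beta^3\le\beta+1$, take $B=DK\subseteq DL=(s_3,1)$. By (\ref{q:s}),
\[ s_3-x_\ell=\frac{(\beta-1)(1+\beta-\beta^3)}{\beta+1}\ge0. \]
So $B\subseteq(x_\ell,1)$, while $SB\subseteq(s_1,x_\ell)$. If $B$ were null, then $S$ would be almost everywhere injective on $K$, and $\lambda(SK)=\beta\lambda(K)$ would contradict $SK\subseteq K$. Thus $B$ and $SB$ are disjoint sets of positive measure, and they are not nested.

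\subsection{Between two multinacci numbers}\label{s:between}
Let $\beta>\beta_2$ be different from all $\beta_n$. In the notation of Section~\ref{s:multi}, this means that $m\ge2$ and $\beta r_m<1$. We have $K=R_0$ by Lemma~\ref{l:support}, and $DR_j=R_{j+1}$ for $j<m$ by (\ref{q:ops}) and (\ref{q:images}). So $R_{m-1}$ and $SR_m$ are derived sets.

View them as arcs of $\mathbb R/\mathbb Z$, where $SR_m$ is the projection of either interval in (\ref{q:images}) with $j=m$. Their lengths $r_{m-1}$ and $\beta r_m$ lie strictly between $r_m$ and $1$. If $m$ is odd, then by (\ref{q:alternate}) the arc $R_{m-1}$ has the same right endpoint as $R_m$, and $SR_m$ has the same left endpoint as $R_m$. If $m$ is even, left and right are exchanged. So the two arcs prolong $R_m$ in opposite directions, and neither closes up. Points just beyond one end of $R_m$ lie only in $R_{m-1}$, and points just beyond the other end lie only in $SR_m$. Hence the two sets are not nested.

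For example, $\beta=1.7$ gives $m=2$, $R_1=(0.3,\,1)$, $R_2=(0.3,\,0.49)$ and $SR_2=(0.167,\,0.49)$.

Together with Lemma~\ref{l:nested}, Sections~\ref{s:below} and~\ref{s:between} prove the converse of Theorem~\ref{t:iso}.

\begin{theorem}\label{t:noniso}
If $1<\beta<2$ is neither one of the $\beta_n$ nor one of the $\gamma_n$, then $T$ and $S$ are not measurably isomorphic.
\end{theorem}

\begin{cor}\label{c:lebesgue}
Let $1<\beta<2$. There is a Borel conjugacy from $T$ to $S$ between sets of full Lebesgue measure that preserves $\lambda$-null sets in both directions if and only if $\beta$ is a multinacci number.
\end{cor}

\begin{proof}
For $\beta=\beta_n$ both towers fill $[0,1]$, so the map of Lemma~\ref{l:tower} preserves $\lambda$. Conversely, such a conjugacy carries $\mu$ to an $S$-invariant probability measure equivalent to $\lambda$, which must be $\nu$. So $\beta\ge\beta_2$ by Lemma~\ref{l:support}, and Theorem~\ref{t:noniso} applies.
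\end{proof}

\begin{remark}
The discrepancy with \cite{Kal14} arises in Section~4.1 of that paper (we follow the numbering of the arXiv version), which treats $\beta<\beta_2$. Preimages under $S$ are counted there in all of $[0,1]$, including the interval $(s_2,s_1)$. This interval is $\nu$-null, so an isomorphism need not respect that count.

The first exception is easy to check by hand. If $\beta^3=\beta^2+1$, then $s_3=\frac1\beta$, and
\begin{align*}
S:&\quad (s_1,\beta^{-1})\to(0,s_2)\to(\beta^{-1},1)\to(s_1,\beta^{-1})\cup(\beta^{-1},1),\\
T:&\quad (\beta^{-2},\beta^{-1})\to(\beta^{-1},1)\to(0,\beta^{-2})\to(\beta^{-2},\beta^{-1})\cup(0,\beta^{-2}).
\end{align*}
So $(T,\mu)$ and $(S,\nu)$ are the same three-state Markov shift.
\end{remark}

\end{document}
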